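\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\SMC}{{\texttt{SMC}}}
\newcommand{\USM}{{\texttt{USM}}}
\newcommand{\Scan}{{\texttt{Scan}}}

\title{Submodular Maximization with Sublinearly Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the ratio $1-1/e-\eps$ for monotone submodular maximization under a cardinality constraint can be obtained with a sublinear number of value queries on every instance, except for the instances on which a random set is already a constant approximation. Let $\rho$ be the approximation ratio of a uniformly random set of $k$ out of the $n$ elements. Without knowing $\rho$, our algorithm makes $O(\rho n/\eps^2+k\log(2n/k))$ queries in expectation, and we prove that $\Omega(\rho n)$ queries are necessary. The phenomenon extends to all down-closed constraints and to non-monotone objectives: a set of about $\rho n$ elements containing a nearly optimal solution can be found with $\tilde O(\rho n)$ queries. We also determine what a small budget of queries achieves in the worst case. When $k$ is large and $k=o(n)$, the query complexity of an $\alpha$-approximation is $\Theta(\alpha^3n)$. Our lower bounds for a cardinality constraint hold for linear objectives and lose no logarithmic factors. The same technique raises the $\Omega(n/\log n)$ bounds of Li, Feldman, Kazemi and Karbasi to $\Omega(n)$.
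\end{abstract}

\section{Introduction}

In many applications of submodular maximization, a single evaluation of the objective requires a simulation or the training of a model. The number of evaluations, or \emph{queries}, is therefore a basic measure of efficiency. Consider the maximization of a monotone submodular function over sets of at most $k$ out of $n$ elements. The greedy algorithm obtains the optimal ratio $1-1/e$ with $O(nk)$ queries~\cite{NWF,NW}. A ratio of $1-1/e-\eps$ was later obtained with $O_\eps(n)$ queries, first by randomized algorithms~\cite{MBKVK,BFS} and then by the deterministic algorithms of Li, Feldman, Kazemi and Karbasi~\cite{LFKK} and of Kuhnle~\cite{Kuhnle}.

Li et al.\ also asked whether fewer queries might suffice, since a query can involve many elements at once. They proved lower bounds of $\Omega(n)$ for constant $k$ and $\Omega(n/\log n)$ for $k=\Theta(n)$. Peng and Rubinstein~\cite{PR} added a bound of $\Omega(n/\log^2n)$ for every $k=o(n)$. These results suggest that a good algorithm must examine the elements essentially one by one.

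We show that this is necessary only when there is at most a constant factor to be gained by optimizing. Let $\rho$ be the expected value of a uniformly random set of size $k$ divided by the optimal value. Our main algorithm always returns a $(1-1/e-\eps)$-approximation, and its expected number of queries is
\[
O\big(\rho n/\eps^2+k\log(2n/k)\big)\enspace.
\]
It does not need to know $\rho$. Since $\rho\geq k/n$, the bound is always $O_\eps(n)$, and it is $o(n)$ whenever $\rho=o(1)$. We prove that the term $\rho n$ is optimal.

Next, we ask what can be guaranteed for \emph{all} instances with a small fraction of $n$ queries. Running a linear algorithm on a random sample gives an $\alpha$-approximation with $O(\alpha n)$ queries. We show that the correct bound is $\Theta(\alpha^3n)$ for a wide range of $k$. In other words, $\delta n$ queries yield a ratio of $\Theta(\delta^{1/3})$.

Both lower bounds follow from one lemma on adaptive measurements of a vector with bounded noise. The lemma also shows that, for every $k$, beating the trivial ratio $k/n$ by a constant requires $\Omega(n)$ queries. The same is true for beating $1/4$ in unconstrained submodular maximization.

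Finally, we consider arbitrary down-closed constraints and objectives that need not be monotone. We give a preprocessing step that shrinks the ground set to $O_\eps(\rho n)$ elements using $\tilde O_\eps(\rho n)$ queries, after which any existing algorithm can be applied. For monotone objectives, the same step obeys a second-moment bound that can be polynomially smaller.

\subsection{Comparison with the Closest Works}

Kuhnle~\cite{Kuhnle} evaluates blocks of $c$ elements together, and thereby makes about $n/c$ queries at the price of a factor of $c$ in the approximation. To the best of our knowledge, no earlier classical algorithm keeps the ratio $1-1/e-\eps$ with a sublinear guarantee of the above kind.

Our algorithms combine several known ideas: decreasing thresholds~\cite{BV}, sampling in each greedy step~\cite{MBKVK}, filtering by marginals with respect to a random set~\cite{BS,EN}, dyadic group testing as used for heavy hitters~\cite{CM}, and elimination rounds of increasing accuracy~\cite{EMM}. In~\cite{BS,EN} the filtering saves rounds, and still costs at least one query per element.

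Hiding large coordinates in noise is the standard route to lower bounds in adaptive sensing; see Arias-Castro, Cand\`es and Davenport~\cite{ACD}. Their noise is Gaussian, which does not give a monotone function unless it is shifted by an unbounded amount. Our argument works directly with bounded noise.

\subsection{Additional Related Work}

Terao~\cite{Terao} recently obtained the ratio $1-1/e-\eps$ under a matroid constraint with $\tilde O_\eps(n)$ queries. Jiang et al.~\cite{Jiang} showed that deterministic algorithms need $\Omega(n^{4/3})$ queries for the exact ratio $1-1/e$. Methods for pruning the ground set appear in~\cite{Zhou,KuhnleP}, but they examine every element.

\paragraph{Paper Organization.} Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:card} gives the algorithms for a cardinality constraint, and Section~\ref{sec:lower} gives the lower bounds. General constraints are treated in Section~\ref{sec:general}.

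\section{Preliminaries}\label{sec:prelim}

\paragraph{Set Functions.} Throughout, $f\colon2^\cN\to\bR_{\geq0}$ is a submodular function on a ground set of size $n$, and a query returns $f(S)$ for any $S\subseteq\cN$. We write $f(T\mid S)=f(S\cup T)-f(S)$, and use $S+u$ and $S-u$ for adding and removing an element. For a vector $a$, let $a(S)=\sum_{u\in S}a(u)$. Logarithms are in base $2$.

\paragraph{Problems.} In {\SMC}, $f$ is monotone and the feasible sets are those of size at most $k$. In {\USM}, $f$ need not be monotone and all sets are feasible. We denote an optimal solution by $OPT$ and assume that $\opt=f(OPT)$ is positive. Unless stated otherwise, approximation ratios refer to the expected value of the output, and query bounds hold in every execution. For {\SMC}, we define
\[
\rho(f)=\bE[f(R)]/\opt\enspace,
\]
where $R$ is a uniformly random set of size $k$.

\paragraph{Marginals of a Random Set.} Given such a set $R$, let $w(u)=\max\{f(u\mid R),0\}$ and $W=w(\cN)$. Submodularity gives $f(G\mid R\cup S)\leq w(G)$ for all sets $G$ and $S$. The next lemma does not require monotonicity.

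\begin{lemma}\label{lem:mass}
$\bE[W]\leq(n/k)\cdot\bE[f(R)]$.
\end{lemma}
\begin{proof}
We may assume $k<n$. Let $a_j$ be the expected value of a uniformly random set of size $j$. By submodularity, $a_{j+1}-a_j$ is non-increasing in $j$. Hence,
\[
\bE\Big[\sum\nolimits_uf(u\mid R)\Big]=(n-k)(a_{k+1}-a_k)\leq(n-k)\,a_k/k\enspace.
\]
If $M$ is the set of elements with a negative marginal, then $0\leq f(R\cup M)\leq f(R)+\sum_{u\in M}f(u\mid R)$. Dropping the negative terms thus increases the above expectation by at most $a_k$.
\end{proof}

\paragraph{Blocks.} Let $n'<2n$ be the smallest power of $2$ that is at least $n$. We add $n'-n$ dummy elements that do not affect $f$, and order all $n'$ elements uniformly at random, independently of $R$. A \emph{block} is a dyadic interval of this order. A block $G$ that is not a singleton has two halves, denoted by $G'$ and $G''$. Two fixed distinct elements share a block of size $s$ with probability at most $s/n'$.

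\section{Cardinality Constraint}\label{sec:card}

This section proves the following two theorems. Both use, as a fallback, the deterministic $(1-1/e-\eps)$-approximation algorithm of~\cite{LFKK,Kuhnle}, which makes $O(n/\eps)$ queries. We call it the \emph{linear algorithm}.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, there is a randomized algorithm for {\SMC} that always outputs a $(1-1/e-\eps)$-approximation and makes $O(\rho(f)\,n/\eps^2+k\log(2n/k))$ queries in expectation. The algorithm is not given $\rho(f)$.
\end{theorem}

\begin{theorem}\label{thm:cube}
For every $\alpha\in(0,1/2]$ and $k\geq1/\alpha$, there is a randomized $\alpha$-approximation algorithm for {\SMC} that makes $O(\alpha^3n)+k\cdot2^{O(\log^2(1/\alpha))}$ queries.
\end{theorem}

Sections~\ref{ssc:blocks} and~\ref{ssc:doubling} prove Theorem~\ref{thm:main}, and assume without loss of generality that $\eps\leq1/10$. Section~\ref{ssc:cube} proves Theorem~\ref{thm:cube}.

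\subsection{Threshold Greedy on Blocks}\label{ssc:blocks}

Algorithm~\ref{alg:block} maximizes the monotone submodular function $g(S)=f(S\mid R)$. Passing from $f$ to $g$ loses at most $f(R)$, and by Lemma~\ref{lem:mass} it leaves little total marginal value. A single query can then rule out a whole block.

The algorithm gets a power of two $m\leq n'$. The $m$ blocks of size $n'/m$ are the \emph{roots}, and a block of size $n'/(2^dm)$ has \emph{depth} $d$. When the current threshold is $\tau$, a block of depth $d$ is compared to
\[
\tau_d=(1-\eps+\eps2^{-d/2})\,\tau\enspace.
\]
The slight decrease with the depth makes long unsuccessful searches rare, which saves a logarithmic factor.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}
\caption{\textsc{Block Greedy}$(\eps,m)$}\label{alg:block}
Draw $R$ and the random order, and query $g(G)$ for every root $G$.\;
Let $S\gets\varnothing$, and let $\tau$ be the largest value of a root.\;
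\While{$|S|<k$ and $\tau>\eps\cdot g(S)/k$}{
  \lFor{every root $G$ with $g(G)\geq\tau$}{$\Scan(G,0)$.}
  Update $\tau\gets(1-\eps)\tau$.\;
}
\Return{$S$}.\;
\BlankLine
\Proc{$\Scan(G,d)$}{
  \If{$|S|<k$ and $g(G\mid S)\geq\tau_d$}{
    \lIf{$G$ is a singleton}{$S\gets S\cup G$.}
    \lElse{call $\Scan(G',d+1)$ and then $\Scan(G'',d+1)$.}
  }
}
\end{algorithm}

We refer to an iteration of the while loop as a \emph{pass}. Let $g^*=\max_{|T|\leq k}g(T)$, and note that $g^*\geq\opt-f(R)$. If $g^*=0$, there are no passes, so we assume $g^*>0$.

\begin{observation}\label{obs:threshold}
Whenever the loop condition is checked with $|S|<k$, every element $u$ obeys $g(u\mid S)\leq\tau/(1-\eps)$. Consequently, every pass has $\tau>\tau_{\min}\triangleq\eps g^*/(2k)$.
\end{observation}
\begin{proof}
Initially, the first claim follows from monotonicity. Suppose a pass with threshold $\tau$ ends with $|S|<k$. Every element outside $S$ lies in a skipped root or in a block that failed its test. By monotonicity and submodularity, its marginal is below $\tau$, which proves the first claim.

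At the beginning of a pass we therefore have $g^*\leq g(S)+2k\tau<k\tau/\eps+2k\tau\leq2k\tau/\eps$.
\end{proof}

\begin{lemma}\label{lem:ratio}
The output of Algorithm~\ref{alg:block} always obeys $g(S)\geq(1-1/e-2\eps)\,g^*$.
\end{lemma}
\begin{proof}
If $|S|<k$ at the end, then $\tau\leq\eps g(S)/k$, and Observation~\ref{obs:threshold} gives $g^*\leq g(S)+2k\tau\leq(1+2\eps)g(S)$.

Otherwise, $k$ elements were added. By the same observation, each had, when it was added, a marginal of at least $(1-\eps)\tau\geq(1-\eps)^2(g^*-g(S))/k$. The final gap $g^*-g(S)$ is thus at most $e^{-(1-2\eps)}g^*\leq(1/e+2\eps)g^*$.
\end{proof}

We now bound the number of queries. Let $\Lambda=W/(\eps\tau_{\min})=2kW/(\eps^2g^*)$, which depends only on $R$.

\begin{lemma}\label{lem:queries}
Conditioned on $R$, Algorithm~\ref{alg:block} makes $O(m+\Lambda+\Lambda^2/m+k\log(n'/m))$ queries in expectation. The term $\Lambda^2/m$ can be omitted when $m=n'$.
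\end{lemma}
\begin{proof}
The initialization takes $m+1$ queries, and each call to {\Scan} takes at most one. A pass scans at most $W/\tau$ roots, since each of them has $w(G)\geq\tau$. The thresholds decrease geometrically and exceed $\tau_{\min}$, so there are at most $\Lambda$ calls on roots in total.

Call a block \emph{open} in a pass if its test succeeds. All the remaining calls are on halves of open blocks. An open block is a \emph{dead end} if it is not a singleton and neither of its halves is open. Every open block contains a selected element or a dead end of the same pass. Over all passes, the selected elements account for at most $k\log(n'/m)$ open non-singleton blocks. A dead end of depth $d$ accounts for at most $d+1$. There are no dead ends if $m=n'$.

Let $G$ be a dead end of depth $d$. The set $S$ is the same in the tests of $G$, $G'$ and $G''$. The values $g(G'\mid S)$ and $g(G''\mid S)$ are both below $\tau_{d+1}$, and by submodularity their sum is at least $\tau_d$. The smaller one is therefore at least $\tau_d-\tau_{d+1}\geq\eps\tau2^{-d/2}/4$, and the larger one is at least $\tau/4$. Hence,
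\[
w(G')\cdot w(G'')\geq\eps\tau^22^{-d/2}/16\enspace.
\]
Let $\Pi_d$ be the sum of $w(G')w(G'')$ over all blocks of depth $d$. The sum of $\tau^{-2}$ over the passes is at most $1/(\eps\tau_{\min}^2)$. Thus, the total number of dead ends of depth $d$ is at most $16\cdot2^{d/2}\,\Pi_d/(\eps\tau_{\min})^2$.

A pair of elements contributes to $\Pi_d$ only if it shares a block of depth $d$, so $\bE[\Pi_d\mid R]\leq W^2/(2^dm)$. The expected number of open blocks due to dead ends is therefore at most
\[
\frac{16\Lambda^2}{m}\sum_{d\geq0}(d+1)2^{-d/2}=O(\Lambda^2/m)\enspace.\qedhere
\]
\end{proof}

\subsection{Guessing the Number of Blocks}\label{ssc:doubling}

Algorithm~\ref{alg:double} finds a suitable $m$ by doubling. In it, $C$ is a sufficiently large absolute constant.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Block Greedy with Doubling}$(\eps)$}\label{alg:double}
Let $q$ be the smallest power of $2$ that is at least $k\log(2n/k)$.\;
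\While{$q<n/\eps$}{
  Run Algorithm~\ref{alg:block} with $m=\min\{q,n'\}$ and fresh randomness, for at most $Cq$ queries.\;
  \lIf{it terminated and $f(R)\leq\eps\cdot g(S)$}{\Return{$S$}.}
  Update $q\gets2q$.\;
}
\Return{the output of the linear algorithm}.
\end{algorithm}

\begin{lemma}\label{lem:attempt}
An iteration with $q\geq48\rho(f)\,n/\eps^2$ returns with probability at least $3/4$.
\end{lemma}
\begin{proof}
Since $q<n/\eps$, we have $\rho(f)<\eps/48$. By Markov's inequality and Lemma~\ref{lem:mass}, each of the inequalities
\[
f(R)\leq\eps\cdot\opt/4\qquad\text{and}\qquad W\leq12(n/k)\,\rho(f)\cdot\opt
\]
fails with probability at most $1/12$. Suppose both hold. Then $g^*\geq(1-\eps/4)\opt$ and $\Lambda\leq q$. By Lemma~\ref{lem:queries}, the run needs $O(q)$ queries in expectation. For a large enough $C$, it is stopped with probability at most $1/12$. If it is not stopped, Lemma~\ref{lem:ratio} gives $g(S)\geq\opt/4$, and $S$ is returned.
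\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Submodularity and non-negativity imply $f(S)\geq g(S)$. If the loop returns $S$, then $f(R)\leq\eps\cdot\opt$, and so $g^*\geq(1-\eps)\opt$. Lemma~\ref{lem:ratio} then gives $f(S)\geq(1-1/e-3\eps)\opt$. The last line has this guarantee as well.

Each iteration, and also the last line, costs $O(q)$ queries for the current $q$. Once $q\geq48\rho(f)n/\eps^2$, every further doubling happens with probability at most $1/4$. The expected costs from this point on thus decrease geometrically, and the total is $O(\rho(f)n/\eps^2+k\log(2n/k))$. It remains to replace $\eps$ with $\eps/3$.
\end{proof}

\subsection{Small Approximation Ratios}\label{ssc:cube}

The idea behind Theorem~\ref{thm:cube} is the following. If many elements have a marginal above $\theta\approx\alpha\cdot\opt/k$, then sampling finds one. Otherwise, the value of $\ell$ random elements fluctuates by only about $\theta\sqrt\ell$. An element of marginal $\opt/k$ then stands out in a group of size $\ell\approx\alpha^{-2}$, and it suffices to search an $\alpha$ fraction of the ground set.

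If $\alpha>1/2400$, the linear algorithm proves the theorem. Otherwise, let
\[
\gamma=120\alpha\leq1/20,\qquad J=\lceil\log\gamma^{-2}\rceil,\qquad\ell_j=\lceil(\gamma j)^{-2}\rceil,\qquad b=\prod\nolimits_{j=1}^J2\ell_j\enspace.
\]
Then $\sum_j\ell_j\leq3/\gamma^2$ and $b=2^{O(\log^2(1/\alpha))}$. We may assume $b\leq\gamma n/k$, since otherwise the linear algorithm makes only $O(kb/\gamma)$ queries.

A \emph{tournament} for a set $S$ starts with an array of shape $2\ell_1\times\dots\times2\ell_J$, filled with independent uniform elements of $\cN$. Round $j$ considers every line in direction $j$ and splits it into two halves of length $\ell_j$. It keeps the half whose set of entries has the larger marginal with respect to $S$, preferring the first half in a tie. The entries remaining after round $J$ are the \emph{finalists}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Tournament Greedy}$(\gamma)$}\label{alg:tournament}
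Let $S\gets\varnothing$.\;
\For{$i=1$ \KwTo $k$}{
  Run $\lceil\gamma n/(kb)\rceil$ independent tournaments for $S$.\;
  Draw $10b$ additional independent uniform elements.\;
  Among these elements and the finalists, add to $S$ one maximizing $f(u\mid S)$.\;
}
\Return{$S$}.
\end{algorithm}

\begin{observation}\label{obs:tournament}
Algorithm~\ref{alg:tournament} makes $O(\gamma^3n+kb)$ queries.
\end{observation}
\begin{proof}
Round $j$ of a tournament makes $b/(2^{j-1}\ell_j)\leq b\gamma^2j^2/2^{j-1}$ queries, and there are $b/2^J\leq b\gamma^2$ finalists. A tournament thus costs $O(b\gamma^2)$ queries, and at most $2\gamma n/b$ tournaments are run.
\end{proof}

\begin{lemma}\label{lem:gain}
An iteration that starts with $f(S)\leq\opt/4$ increases $f(S)$ by at least $\gamma\cdot\opt/(60k)$ in expectation.
\end{lemma}
\begin{proof}
Let $\tau=\opt/k$ and $\theta=\gamma\tau/30$. Call $u$ \emph{heavy} if $f(u\mid S)>\theta$, and \emph{light} otherwise. If at least a $1/(10b)$ fraction of $\cN$ is heavy, then one of the additional elements is heavy with probability at least $1/2$, and we are done. Assume from now on that the fraction is smaller.

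Fix a position $x$ in one of the initial arrays. The line in which its entry competes in round $j$, if it survives that long, is determined by $x$. Let $A_j$ consist of the other $\ell_j-1$ entries of its half, and let $B_j$ consist of the entries of the opposing half. Rounds $1,\dots,j-1$ do not mix entries with different $j$-th coordinates. Hence, these $2\ell_j-1$ entries are obtained by applying the same function to disjoint subarrays, none of which contains $x$. In particular, $A_j$ and $B_j$ do not depend on the entry at $x$.

Let $E_x$ be the event that the following three conditions hold.
\begin{enumerate}
\item No other position of any array of this iteration holds an element of $OPT$.
\item All other positions of the array of $x$ hold light elements.
\item $f(B_j\mid S)\leq f(A_j\mid S)+\tau/4$ for every $j$.
\end{enumerate}
There are at most $2\gamma n/k$ positions, so the first condition fails with probability at most $2\gamma\leq1/10$. The second fails with probability at most $1/10$.

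Given the second condition, the entries of $A_j$ and $B_j$ are independent and identically distributed light elements. Remove the last entry of $B_j$, which lowers its value by at most $\theta\leq\tau/8$. The two values are now independent and have the same distribution. Replacing one entry changes a value by at most $\theta$, so by the Efron--Stein inequality their difference has variance at most $\ell_j\theta^2$. By Chebyshev's inequality, the third condition fails with probability at most $\sum_j64\ell_j\theta^2/\tau^2\leq192/900$. Altogether, $\Pr[E_x]\geq1/2$.

Fix all the entries other than the one at $x$ so that $E_x$ holds, and let $A=\bigcup_jA_j$. Since $k\geq1/\gamma$, we have $f(A\mid S)\leq3\theta/\gamma^2\leq\opt/10$. Therefore,
\[
\sum_{o\in OPT}f(o\mid S\cup A)\geq\opt-f(S\cup A)\geq\opt/2\enspace.
\]
The terms exceeding $\tau/4$ contribute at least $\opt/4$ to this sum. An element $o$ with such a term becomes a finalist when placed at $x$, because for every $j$,
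\[
f(A_j+o\mid S)\geq f(A_j\mid S)+f(o\mid S\cup A)>f(B_j\mid S)\enspace.
\]

Let $Y_x$ be the marginal with respect to $S$ of the entry at $x$ if $E_x$ holds and this entry is a finalist belonging to $OPT$. Otherwise, let $Y_x=0$. We have shown that $\bE[Y_x]\geq\opt/(8n)$. By the first condition, at most one $Y_x$ is non-zero, so the gain of the iteration is at least $\sum_xY_x$. There are at least $\gamma n/k$ positions, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
If the output has value above $\opt/4$ with probability at least $1/2$, then the ratio is at least $1/8$. Otherwise, Lemma~\ref{lem:gain} applies to each iteration with probability at least $1/2$, and the ratio is at least $\gamma/120=\alpha$. Observation~\ref{obs:tournament} bounds the queries.
\end{proof}

\section{Information-Theoretic Inapproximability Results}\label{sec:lower}

The first result of this section matches both algorithms of Section~\ref{sec:card}. Its hidden constant is absolute.

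\begin{theorem}\label{thm:lower}
Let $128k/n\leq\rho\leq\alpha\leq1$. Every randomized algorithm for {\SMC} that has approximation ratio $\alpha$ on all linear functions with $\rho(f)\leq\rho$ makes $\Omega(\alpha^2\rho n)$ queries on some such function.
\end{theorem}

Taking $\rho=\alpha$ gives $\Omega(\alpha^3n)$.\footnote{Theorem~4.1 of~\cite{LFKK} is stated as $\Omega(\alpha n/k)$. Its proof treats $\alpha$ as a constant. For an expected ratio $\alpha$ tending to zero, that proof gives $\Omega(\alpha^2n/k)$, which is consistent with Theorem~\ref{thm:cube} and shows that $k=\Omega(1/\alpha)$ is needed there.} For constant $\alpha$ we get $\Omega(\rho n)$. When $\rho\leq\alpha/2$, the latter bound also applies to the expected number of queries. Indeed, stopping an algorithm after $2/\alpha$ times this number leaves it with ratio $\alpha/2$.

The second result removes the logarithmic losses from the bounds of~\cite{LFKK,PR} for finding a solution.

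\begin{theorem}\label{thm:linear}
For every constant $\eps>0$, each of the following requires $\Omega(n)$ queries from a randomized algorithm:
\begin{enumerate}
\item[(a)] the ratio $k/n+\eps$ for {\SMC}, for any $k$ and even for linear functions;
\item[(b)] the ratio $1/4+\eps$ for {\USM}.
\end{enumerate}
\end{theorem}

Table~\ref{tbl:summary} collects the resulting tight bounds.

\begin{table}[ht]
\centering
\caption{Randomized query complexities. Here $\eps$ is a small constant and $C$ is a large one. The first row counts expected queries, and the upper bound in the last row is due to~\cite{BFNS}.}\label{tbl:summary}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\textbf{Problem}&\textbf{Ratio}&\textbf{Regime}&\textbf{Queries}\\\hline
\SMC&$1-1/e-\eps$&$\rho(f)\leq\rho$, where $\frac{128k}{n}\log\frac{2n}{k}\leq\rho\leq\frac14$&$\Theta(\rho n)$\\
\SMC&$\alpha\leq1/2$&$1/\alpha\leq k\leq n/2^{C\log^2(1/\alpha)}$&$\Theta(\alpha^3n)$\\
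\SMC&$[k/n+\eps,\,1-1/e-\eps]$&all instances&$\Theta(n)$\\
\USM&$[1/4+\eps,\,1/2]$&all instances&$\Theta(n)$
\end{tabular}
\end{table}

\subsection{Adaptive Measurements under Bounded Noise}

Let $X_1,\dots,X_m$ be independent, each with density $2\sin^2(\pi x)$ on $[0,1]$. This is the classical density of least Fisher information on an interval. Denote the joint density by $p$.

Consider a deterministic algorithm that adaptively asks for at most $q$ exact subset sums of $X+h$, where $h\in\bR^m$. Let $P_h$ be the distribution of its sequence of answers. We write $\TV$ for the total variation distance and $e_i$ for the $i$-th unit vector.

\begin{lemma}\label{lem:shift}
For every $c>0$,
\[
\frac1m\sum_{i=1}^m\TV(P_0,P_{ce_i})\leq5\left(\frac{c^2q}{m}\right)^{1/4}\enspace.
\]
\end{lemma}
\begin{proof}
By skipping redundant queries and adding singletons, we may assume that the algorithm makes exactly $q\leq m$ linearly independent queries. For $y\in\bR^q$, let $A=A(y)$ be the $q\times m$ matrix of the queries made when the answers are $y$. On input $x$, the answers form the unique $y$ with $A(y)x=y$. As $A$ takes finitely many values, $P_h$ has the density
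\[
Z_h(y)=\det(AA^T)^{-1/2}\int_{Ax=y}p(x-h)\,dx\enspace.
\]
For a fixed $y$, this expression depends on $h$ only through $Ah$. We use this freedom to replace a large shift of one coordinate with small shifts of many.

For $x\in(0,1)^m$ and any $v\in\bR^m$, we claim that
\begin{equation}\label{eq:midpoint}
\sqrt{p(x-v)\,p(x+v)}\geq p(x)\Big(1-\sum_j\frac{\pi^2v_j^2}{\sin^2(\pi x_j)}\Big)\enspace.
\end{equation}
In one dimension, if $x\pm v\in[0,1]$, this follows from the identity $\sin(s-t)\sin(s+t)=\sin^2s-\sin^2t$. Otherwise, $\pi|v|>\sin(\pi x)$, and the right side is negative. The general case follows since $\prod_j\max\{1-z_j,0\}\geq1-\sum_jz_j$ for $z_j\geq0$.

Define $D_j(y)=\bE[\pi^2/\sin^2(\pi X_j)\mid y]$ under $P_0$. Then $\bE[D_j]=2\pi^2$, so these positive numbers are almost surely finite. Let $D$ be their diagonal matrix, and let $a_i$ be column $i$ of $A$. Set
\[
v=c\,D^{-1}A^T(AD^{-1}A^T)^{-1}a_i\qquad\text{and}\qquad\lambda_i=D_i^{-1}a_i^T(AD^{-1}A^T)^{-1}a_i\enspace.
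\]
Then $Av=A(ce_i)$ and $v^TDv=c^2D_i\lambda_i$. Taking a trace shows that $\sum_i\lambda_i=q$.

Write $Z_\pm=Z_{\pm ce_i}$ and $\xi_i=\min\{1,c^2D_i\lambda_i\}$. At the fixed $y$, we have $Z_\pm(y)=Z_{\pm v}(y)$. The Cauchy--Schwarz inequality on the set $\{Ax=y\}$ and Inequality~\eqref{eq:midpoint} give $\sqrt{Z_+Z_-}\geq(1-\xi_i)Z_0$. Consequently,
\[
\sqrt{Z_0Z_+}+\sqrt{Z_0Z_-}\geq2\sqrt{Z_0}\,(Z_+Z_-)^{1/4}\geq2(1-\xi_i)Z_0\enspace.
\]
We integrate over $y$ and use $\int\sqrt{Z_0Z_-}\leq1$ to get $\int\sqrt{Z_0Z_+}\geq1-2\bE[\xi_i]$. The standard bound $\TV(P_0,P_{ce_i})^2\leq2(1-\int\sqrt{Z_0Z_+})$ now yields $\TV(P_0,P_{ce_i})\leq2\sqrt{\bE[\xi_i]}$.

Finally, $\xi_i\leq c\sqrt{D_i\lambda_i}$, and so $\sum_i\bE[\xi_i]\leq c\sqrt{2\pi^2mq}$ by Cauchy--Schwarz. By concavity of the square root, the average distance is at most $2(2\pi^2c^2q/m)^{1/4}$.
\end{proof}

We apply the lemma to the following \emph{planted} weights. Given $\beta,\eta\in(0,1)$, let $s\in\{0,1\}^m$ have independent coordinates of mean $\beta$, independent also of $X$, and let $a=s+\eta X$. We denote $\sum_is_i$ by $K$.

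\begin{proposition}\label{prop:planted}
If a randomized algorithm asks for at most $q$ subset sums of $a$ and outputs a set $T$, then
\[
\bE[s(T)]\leq\beta\,(\bE[|T|]+\delta m),\qquad\text{where}\quad\delta=5\big(q/(\eta^2m)\big)^{1/4}\enspace.
\]
\end{proposition}
\begin{proof}
By averaging, we may assume the algorithm is deterministic. Let $t_i(z)$ be the probability that $i\in T$ when the weights are $z+\eta X$. For each fixed $s$, Lemma~\ref{lem:shift} with $c=1/\eta$ gives $\sum_i|t_i(s+e_i)-t_i(s)|\leq\delta m$. By independence of the coordinates,
\[
\Pr[i\in T\mid s_i=1]-\Pr[i\in T]=\bE\big[(1-s_i)(t_i(s+e_i)-t_i(s))\big]\enspace.
\]
Multiplying by $\beta$ and summing over $i$ completes the proof.
\end{proof}

\subsection{Inapproximability for {\SMC}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $ALG$ make at most $q$ queries on the functions in question. On other functions, we stop it before it exceeds $q$ queries and let it output $\varnothing$.

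Put planted weights on $m=\lfloor\rho n/\alpha\rfloor$ elements, with $\beta=k/m$ and $\eta=\alpha/8$. All other elements get weight $0$. Starting with $U=\varnothing$, repeat the following $t=\lceil1/\alpha\rceil$ times: run $ALG$ on $f_U(S)=a(S\setminus U)$, and add its output to $U$. This uses at most $tq$ subset sums, and $|U|\leq tk$ at the end.

Let $E$ be the event $k\leq K\leq4k$. A binomial variable with an integer mean has that mean as its median~\cite{KB}. Together with Markov's inequality, this gives $\Pr[E]\geq1/4$. If $E$ holds and $s(U)\leq k/2$, then the optimal value of $f_U$ is at least $k/2$, and
\[
\rho(f_U)\leq\frac{(k/n)(4k+\eta m)}{k/2}\leq\frac\rho{16}+\frac\rho4\leq\rho\enspace.
\]
The guarantee of $ALG$ then applies. The noise contributes at most $\eta k$ to the value of its output, so $s(U)$ grows by at least $\alpha k/2-\eta k=3\alpha k/8$ in expectation.

Let $\phi_j$ be the expectation of $s(U)$ after $j$ repetitions, conditioned on $E$. By Markov's inequality,
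\[
\phi_{j+1}\geq\phi_j+\frac{3\alpha k}{8}\Big(1-\frac{2\phi_j}{k}\Big)\enspace.
\]
Hence, $k/2-\phi_t\leq(1-3\alpha/4)^t\,k/2\leq k/4$, and the final set obeys $\bE[s(U)]\geq k/16$.

On the other hand, Proposition~\ref{prop:planted} gives $\bE[s(U)]\leq k(t\beta+\delta)$ with $\delta=5(tq/(\eta^2m))^{1/4}$. Since $t\leq2/\alpha$ and $m\geq\rho n/(2\alpha)$, we have $t\beta\leq4k/(\rho n)\leq1/32$. Thus $\delta\geq1/32$, which means $q=\Omega(\eta^2m/t)=\Omega(\alpha^2\rho n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(a)]
If $k<16/\eps^2$, apply Theorem~\ref{thm:lower} with $\alpha=\rho=\eps$. Otherwise, use planted weights with $m=n$, $\beta=k/n\leq1-\eps$ and $\eta=\eps/4$. The expected optimal value is at least
\[
\bE[\min\{K,k\}]\geq k-\sqrt k\geq(1-\eps/4)k\enspace.
\]
The expected value of the output is therefore at least $(\beta+3\eps/4)k$. By Proposition~\ref{prop:planted}, it is at most $(\beta+\delta+\eta)k$. Hence $\delta\geq\eps/2$, and $q=\Omega(n)$.
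\end{proof}

\subsection{Inapproximability for {\USM}}

We use a weighted version of the directed cut function of~\cite{LFKK}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}(b)]
Take planted weights with $m=n$, $\beta=1/2$ and $\eta=\eps/40$. Let $\bar a(u)=1+\eta-a(u)\geq0$ and
\[
f(S)=a(S)\cdot\bar a(\cN\setminus S)\enspace.
\]
This is a directed cut function, and hence non-negative and submodular. Once $a(\cN)$ is known, a query to $f$ costs one subset sum. The support of $s$ shows that the expected optimal value is at least $\bE[K(n-K)]=n^2/4-O(n)$.

Let $T$ be the output of an algorithm making $q$ queries, and let $\Delta(T)=2s(T)-|T|$. There are $n-K-s(T)+\Delta(T)$ zeros of $s$ outside $T$. Thus,
\[
f(T)\leq s(T)\big(n-K-s(T)+\Delta(T)\big)+3\eta n^2\leq\frac{(n-K)^2}{4}+n\max\{\Delta(T),0\}+3\eta n^2\enspace.
\]
Using one more subset sum, set $T'=T$ if $a(T)\geq|T|/2$, and $T'=\varnothing$ otherwise. In both cases, $\max\{\Delta(T),0\}\leq\Delta(T')+2\eta n$. Proposition~\ref{prop:planted}, applied with $q+2$ queries, gives $\bE[\Delta(T')]\leq\delta n$. Therefore,
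\[
\bE[f(T)]\leq n^2/16+(\delta+5\eta)n^2+O(n)\enspace.
\]
A ratio of $1/4+\eps$ forces $\delta\geq\eps/8-o(1)$, and so $q=\Omega(n)$.
\end{proof}

\section{General Set System Constraints}\label{sec:general}

In this section the feasible sets form an arbitrary down-closed family whose sets have size at most $r$, where $1\leq r\leq n$. Let $R$ be a uniformly random set of size $r$, which need not be feasible, and let $\rho=\bE[f(R)]/\opt$. We use $w$, $W$ and Lemma~\ref{lem:mass} with $r$ in place of $k$.

Algorithm~\ref{alg:kernel} gets a power of two $B\leq n$ and outputs a set $\cN'$ of at most $B$ elements. It knows nothing about the constraint except for $r$. It makes at most $2BL+1$ queries, where $L=\log(n'/B)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Shrink}$(B)$}\label{alg:kernel}
Draw $R$ and the random order, and keep all $B$ blocks of size $n'/B$.\;
\For{$i=1$ \KwTo $L$}{
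  Split every kept block into its halves.\;
  Keep the $B$ halves $G$ with the largest $f(G\mid R)$, and discard the others.\;
}
\Return{the set $\cN'$ of non-dummy elements in the kept blocks}.
\end{algorithm}

\begin{theorem}\label{thm:kernel}
For every non-negative submodular function $f$,
\[
\bE[f(OPT\cap\cN')]\geq(1-r/n-4\rho n/B)\cdot\opt\enspace.
\]
\end{theorem}

For monotone functions, $r/n\leq\rho$. We can thus choose $B=\Theta(\rho n/\eps)$, skipping the shrinking if this exceeds $n$, and run any algorithm on $\cN'$. The linear and nearly-linear algorithms of~\cite{Terao,LFKK} then give the following.

\begin{corollary}
Given an upper bound $\bar\rho$ on $\rho$, a monotone submodular function can be maximized with $\tilde O_\eps(\bar\rho n)$ value queries to within $1-1/e-\eps$ under a matroid constraint, $1/2-\eps$ under a knapsack constraint, and $(1-\eps)/(p+1+\frac74d)$ under a $p$-set system and $d$ knapsack constraints.
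\end{corollary}

Our last theorem refines the bound using the second moment
\[
\sigma=\bE\Big[\sum\nolimits_u\min\{1,\,r\cdot w(u)/\opt\}^2\Big]\enspace,
\]
which is at most $\rho n$ by Lemma~\ref{lem:mass}.

\begin{theorem}\label{thm:second}
If $f$ is monotone, then for every $\eps\in(0,1]$,
\[
\bE[f(OPT\cap\cN')]\geq\Big(1-\rho-3\eps-\frac{\rho n}{rB}-\frac{3\sigma L}{\eps^2B}\Big)\cdot\opt\enspace.
\]
\end{theorem}

For example, take a cardinality constraint and a linear function whose $i$-th largest weight is $i^{-1/2}$. Then $\rho n=\Theta(\sqrt{nk})$, whereas $\sigma=O(k\log n)$. Theorem~\ref{thm:second} shows that $\tilde O_\eps(k+\sqrt{n/k})$ queries suffice.

In both proofs, $G_u$ denotes the block of size $n'/B$ that contains $u$.

\subsection{Proof of Theorem~\ref{thm:kernel}}

Without monotonicity, a valuable element might be hidden by negative marginals in its block. We bound this effect using Edmonds' min-max theorem~\cite{Edmonds}. It states that for a submodular $\varphi$ with $\varphi(\varnothing)=0$, there is a vector $z\geq0$ with $z(\cN)=-\min_T\varphi(T)$ and $\varphi(T)\geq-z(T)$ for all $T$. Since $f$ is non-negative, we get for every set $A$ a vector $z_A\geq0$ such that
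\[
z_A(\cN)\leq f(A)\qquad\text{and}\qquad f(T\mid A)\geq-z_A(T)\quad\forall\,T\subseteq\cN\enspace.
\]
In particular, $\bE[f(OPT\cup R)]\geq(1-r/n)\cdot\opt$.

When a block $G$ is discarded, $B$ disjoint blocks have at least its value, and so $f(G\mid R)\leq W/B$. For $u\in G$, it follows that
\[
f(u\mid R)=f(G\mid R)-f(G-u\mid R+u)\leq W/B+z_{R+u}(G_u-u)\enspace.
\]
The right side is non-negative whether or not $u$ is discarded. Conditioned on $R$, its last term has expectation at most $f(R+u)/B\leq(f(R)+W)/B$. Summing over $OPT$ and using Lemma~\ref{lem:mass}, we get
\[
\bE\Big[\sum_{u\in OPT\setminus\cN'}f(u\mid R)\Big]\leq\frac{r\cdot\bE[2W+f(R)]}{B}\leq\frac{3\rho n}{B}\cdot\opt\enspace.
\]
By submodularity and non-negativity,
\[
f(OPT\cap\cN')\geq f((OPT\cap\cN')\cup R)-f(R)\geq f(OPT\cup R)-\sum_{u\in OPT\setminus\cN'}f(u\mid R)-f(R)\enspace.
\]
The theorem follows by taking expectations, since $\rho\leq\rho n/B$.\qed

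\subsection{Proof of Theorem~\ref{thm:second}}

Fix $R$ for now. Let $\theta=\eps\cdot\opt/r$ and $\sigma_R=\sum_u\min\{1,w(u)/\theta\}^2$, so that $\bE[\sigma_R]\leq\sigma/\eps^2$. Define $H=\{u:w(u)>\theta\}$ and $F(G)=f(G\setminus H\mid R)$. Then $|H|\leq\sigma_R$ and $\sum_{u\notin H}w(u)^2\leq\theta^2\sigma_R$.

We need the Poincar\'e inequality for a uniformly random $s$-subset $T$ of a set of size $N$~\cite{DS}. It states that $\mathrm{Var}[F(T)]\leq\frac s2\bE[(F(T)-F(T-u+v))^2]$, where $u\in T$ and $v\notin T$ are uniform. By monotonicity, the difference is at most the larger of the $F$-values of $\{u\}$ and $\{v\}$. Hence,
\begin{equation}\label{eq:variance}
\mathrm{Var}[F(T)]\leq(s/N)\,\theta^2\sigma_R\enspace.
\end{equation}

\begin{lemma}\label{lem:survive}
For every element $o$, the probability that $f(o\mid R\cup(G_o-o))>3\theta$ and yet $o\notin\cN'$ is at most $3\sigma_RL/B$.
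\end{lemma}
\begin{proof}
Consider one of the $L$ block sizes $s$ at which blocks are discarded, and let $\mu$ be the mean of $F$ on sets of size $s$. By Inequality~\eqref{eq:variance} and Chebyshev's inequality, the expected number of blocks of size $s$ with $F(G)>\mu+\theta$ is at most $\sigma_R$. At most $\sigma_R$ blocks of this size meet $H$. Thus, except with probability $2\sigma_R/B$, at most $B$ of the blocks have $f(G\mid R)>\mu+\theta$, and none of these is discarded at this size.

Let $G$ be the block of size $s$ containing $o$. A set distributed like $G-o$ is obtained from a uniform $s$-set by removing $o$ if it is present, and a random element otherwise. This lowers $F$ by at most $\theta$, so $\bE[F(G-o)]\geq\mu-\theta$. By Inequality~\eqref{eq:variance}, $F(G-o)\geq\mu-2\theta$ except with probability $s\sigma_R/n'\leq\sigma_R/B$. In this case, the inequality in the lemma implies
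\[
f(G\mid R)\geq F(G-o)+f(o\mid R\cup(G_o-o))>\mu+\theta\enspace.
\]
A union bound over the sizes completes the proof.
\end{proof}

We now unfix $R$. Enumerate $OPT$ as $o_1,o_2,\dots$, let $O_i=\{o_1,\dots,o_{i-1}\}$, and define
\[
y_i=f(o_i\mid O_i)\qquad\text{and}\qquad Y_i=f(o_i\mid O_i\cup R\cup(G_{o_i}-o_i))\leq y_i\enspace.
\]
Submodularity gives $f(OPT\cap\cN')\geq\sum_{o_i\in\cN'}Y_i$. If $o_i\notin\cN'$, then either $Y_i\leq3\theta$ or the event of Lemma~\ref{lem:survive} occurs. Since $\sum_iy_i\leq\opt$,
\[
\bE[f(OPT\cap\cN')]\geq\sum_i\bE[Y_i]-3\eps\cdot\opt-\frac{3\sigma L}{\eps^2B}\cdot\opt\enspace.
\]
Let $T$ be a uniform set of $n'/B$ of the $n'$ elements, independent of $R$. As in the last proof, $T$ contains a set distributed like $G_{o_i}-o_i$. Therefore, $\bE[Y_i]\geq\bE[f(o_i\mid O_i\cup R\cup T)]$, and
\[
\sum_i\bE[Y_i]\geq\opt-\bE[f(R\cup T)]\geq\opt-\bE[f(R)]-\frac{\bE[W]}{B}\geq\Big(1-\rho-\frac{\rho n}{rB}\Big)\cdot\opt\enspace.
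\]
Combining the last two inequalities proves the theorem.\qed

\section{Conclusion}

The linear query complexity of submodular maximization is caused by instances on which a random set is already within a constant factor of the optimum. When the optimum is larger by a factor of $1/\rho$, the number of queries drops by the same factor, and this is best possible. For worst-case instances, the achievable ratio grows as the cube root of the query budget.

The results have several limits. They count queries, some on sets larger than $k$, and do not give sublinear running time. The term $k\log(2n/k)$ in Theorem~\ref{thm:main} and the logarithmic factor in Section~\ref{sec:general} are not matched by our lower bounds. We also leave open the worst-case complexity for small $\alpha$ when $k$ lies outside the range of Table~\ref{tbl:summary}.

\end{document}
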